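\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hb}{h_{\mathrm{b}}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\wt}{\tilde{w}}

\title{Asymptotic Entropy of Gaussian Threshold Functions on the Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Boolean function given by the sign of a polynomial of degree
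$d$ in $n$ variables with $m$ independent standard Gaussian coefficients.
For $d=1$, this is the usual model of a delay-based physically unclonable
function (PUF), and the growth of its Shannon entropy has been an open
problem. For every degree such that $m=o(2^n)$, we prove that the entropy is
$(m-1)\log(2^n/m)+(0.2487\ldots+o(1))m$ bits, where the constant is given by
an explicit integral. We also prove asymptotic equipartition, and extend both
results to random subsets of the hypercube. In particular, a PUF with $n$
delay elements has $n^2-n\log n-(1.751\ldots+o(1))n$ bits of entropy, about
$1.19n$ bits below its max-entropy. The two matching bounds come from a
message passing algorithm, whose state evolution we establish on the
hypercube itself.
\end{abstract}

\section{Introduction}

A threshold function retains only the sign of a weighted sum of its inputs.
When the weights are random, so is the truth table, and one would like to
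know how much entropy it has. This question is central to the analysis of
physically unclonable functions (PUFs). A loop or arbiter PUF with $n$ delay
elements answers a challenge $x\in\{-1,1\}^n$ with the bit $\sign(w\cdot x)$,
where the Gaussian vector $w$ models manufacturing
variations~\cite{RSGD16}. The entropy of all the responses measures how much
an attacker has to learn in order to model the device. The same distribution
is the prior that a randomly initialized perceptron places on Boolean
functions~\cite{Mingard19}.

The support of this distribution is well understood, starting from the
following classical bound.
\setcounter{proposition}{-1}
\begin{proposition}[Schl\"afli, see \cite{Cover65}]\label{prop:cover}
For $K\ge m\ge2$, any $K$ hyperplanes through the origin divide
$\mathbb{R}^m$ into at most
$2\sum_{i<m}\binom{K-1}{i}\le2\left(\frac{eK}{m-1}\right)^{m-1}$ regions.
\end{proposition}
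For linear threshold functions, the bound is tight on the logarithmic
scale~\cite{Zuev89,KKS95} and even asymptotically
exact~\cite{Irmatov20,Xie26}. Logarithmic tightness was extended to fixed
degree in~\cite{BV19}, and recently to every degree in~\cite{Anthony26}.

Counting gives no lower bound on the entropy, however, because the regions
have very different solid angles. Rioul \emph{et al.}~\cite{RSGD16} showed
that the entropy of a PUF can exceed $n$ bits. The exact value is known for
$n\le4$, and Monte Carlo estimates are available for
$n\le10$~\cite{SRB19,SRDGB20}. From these data, Schaub, Rioul and
Boutros~\cite{SRB19} suggested that the entropy might be quadratic in $n$.
They left two questions open: how close the entropy stays to the max-entropy
(the logarithm of the support size) for large $n$, and whether a small set of
challenges can give a nearly quadratic entropy. We are not aware of any
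published superlinear lower bound.

A related problem has been solved for random inputs. When the number of
inputs is proportional to the dimension and their entries are independent,
the entropy of the signs was computed with the replica
method~\cite{GD89,GT90}, and the formula was proved in~\cite{BKMMZ19}. That
result does not apply to the hypercube, where the inputs are deterministic,
exponentially many, and possibly almost parallel.

Our contributions are as follows. First, we determine the entropy up to a
vanishing term per coefficient. For a polynomial of degree $d$ with $m$
coefficients, observed at $\alpha m$ vertices, the entropy in nats is
\begin{equation}
(m-1)\ln\alpha+c_\star m+o(m),\label{eq:intro}
\end{equation}
where
\begin{equation}
c_\star:=\frac12+\ln\frac{A}{\sqrt{2\pi}}\approx0.1724,\qquad
A:=\int_{\mathbb{R}}\frac{\phi(u)^2}{\Phi(u)\Phi(-u)}\,\dd u\approx1.8064.
\end{equation}
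The vertices may form the whole hypercube or a random subset of it. The only
assumption is $\alpha\to\infty$, and the degree may grow with $n$.

Next, we show that the negative log-probability of the observed function
concentrates around~\eqref{eq:intro}. Finally, we apply the result to PUFs
and answer both questions of~\cite{SRB19}.

Both bounds on the entropy follow from the performance of one algorithm,
integrated along two different parameters. Area arguments of this kind come
from coding theory and sparse estimation~\cite{MMU08,DM14}. The algorithm
uses divergence-free nonlinearities as in~\cite{MP17}. We analyze it by a
tree expansion as in~\cite{BLM15}, and the expansion is dominated by cactus
graphs, as in the work~\cite{GJKP26} on deterministic matrices (see also
\cite{DLS23,WZF24}). The results of those three works concern highly
delocalized matrices in a proportional regime. In our case, only a
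vanishing, possibly exponentially small, fraction of the vertices is
informative, and this fraction is selected by the weights themselves. Proving
the state evolution in this setting is the main technical step.

Section~\ref{sec:model} describes the model and relates the entropy to an
estimation problem, which is studied in Section~\ref{sec:est}. The main
theorem is stated and proved in Section~\ref{sec:main}, and discussed in
Section~\ref{sec:disc}. The longer proofs are in the appendix.

\subsubsection*{Notations}
We write $\log$ for the base-$2$ logarithm. Entropies are in nats unless bits
are specified, and $\hb$ is the binary entropy function. The standard
Gaussian density and distribution function are $\phi$ and $\Phi$, and $\He_s$
is the monic Hermite polynomial of degree $s$. The symmetric difference of
sets is $\triangle$, and $[n]:=\{1,\ldots,n\}$. An event holds with high
probability (w.h.p.) if its probability tends to $1$ as $n\to\infty$. A
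\emph{cactus} is a loopless multigraph, not necessarily connected, in which
every edge lies on at most one cycle. Two parallel edges count as a cycle.

\section{Problem formulation}\label{sec:model}

\subsection{Model}

Let $N:=2^n$, $\Bc:=\{I\subseteq[n]:|I|\le d\}$ and $m:=|\Bc|$. To each
vertex $x\in\{-1,1\}^n$ we associate the unit vector
\begin{equation}
v_x:=m^{-1/2}\bigl(\chi_I(x)\bigr)_{I\in\Bc},\qquad
\chi_I(x):=\prod_{i\in I}x_i,
\end{equation}
and we set $\rho_{xy}:=v_x\cdot v_y$. Since the monomials are orthogonal,
\begin{equation}
\sum_x v_xv_x^{\mathsf T}=\frac Nm\,\mathrm{I}_m.\label{eq:tight}
\end{equation}
The weight vector is $w\sim\mathcal N(0,\mathrm I_m)$, and the response at
$x$ is $Y_x:=\sign(w\cdot v_x)$.

The challenge set $\Cc$ contains each vertex independently with probability
$p\in(0,1]$, independently of $w$. The case $p=1$ is the whole hypercube. We
observe $Y:=(Y_x)_{x\in\Cc}$. The set $\Cc$ is known, and all entropies and
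estimates are conditional on it. Let $P(\cdot)$ be the probability mass
function of $Y$ given $\Cc$, so that $H(Y)=\E[-\ln P(Y)]$.

Throughout, $n\to\infty$, while $d\ge1$ and $p$ may depend on $n$ in any way
such that
\begin{equation}
\alpha:=pN/m\to\infty.\label{eq:regime}
\end{equation}
In particular, $m=o(N)$, and $d<n/2$ for large $n$. By passing to
subsequences, we may assume that either $d=1$ for all $n$ or $d\ge2$ for all
$n$. We need the following properties of the hypercube.

\begin{lemma}\label{lem:cube}
Let $x,y$ be independent uniform vertices, $\rho:=\rho_{xy}$, and
\begin{equation}
\kappa:=m\,\E|\rho|^3,\qquad
\theta:=m\,\E\Bigl[\ind(x\ne y)\,\rho^2\bigl((1-\rho^2)^{-1/2}-1\bigr)\Bigr].
\end{equation}
\begin{enumerate}
\item[(i)] We have $\kappa\to0$.
\item[(ii)] If $d\ge2$, then $\theta\ln(N/m)\to0$. If $d=1$, then
$\theta\le(\frac32+o(1))/m$.
\item[(iii)] For each $k$ there is $\lambda\in(0,\frac12]$ such that, for
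large $n$, either the Gram matrix of any $k$ distinct vectors $v_x$ has all
its eigenvalues at least $\lambda$, or $\P\{|\rho|\ge\frac1{2k}\}\le m^{-2k}$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:cube}.
\end{proof}

\subsection{Gaussian side information}

For $\sigma\in(0,1)$, write $w=\sqrt{1-\sigma^2}\,\wt+\sigma z$, where $\wt$
and $z$ are independent standard Gaussian vectors. We regard $\wt$ as side
information and $z$ as the unknown. Then
\begin{equation}
Y_x=\sign(\beta_x+\xi_x),\qquad
\beta_x:=\frac{\sqrt{1-\sigma^2}}{\sigma}\,\wt\cdot v_x,\qquad
\xi_x:=z\cdot v_x.
\end{equation}
Define the normalized minimum mean-square error (MMSE)
\begin{equation}
M(\sigma):=\frac1m\E\bigl\|z-\E[z\mid\wt,Y]\bigr\|^2
=\frac1N\sum_x\E\bigl(\xi_x-\E[\xi_x\mid\wt,Y]\bigr)^2,\label{eq:M}
\end{equation}
where the second equality is from~\eqref{eq:tight}.

\begin{lemma}\label{lem:immse}
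We have $H(Y)=m\int_0^1\bigl(1-M(\sigma)\bigr)\frac{\dd\sigma}{\sigma}$.
\end{lemma}
\begin{proof}
The vector $\wt$ is the output of a Gaussian channel with input $w$ and
signal-to-noise ratio $s=\sigma^{-2}-1$. For any input with finite variance,
the derivative in $s$ of the mutual information is half the
MMSE~\cite{GSV05}. Applying this to both terms of
$I(Y;\wt)=I(w;\wt)-I(w;\wt\mid Y)$ gives
\begin{equation}
\frac{\dd}{\dd s}I(Y;\wt)=\frac12\,m\sigma^2\bigl(1-M(\sigma)\bigr).
\end{equation}
For fixed $n$, $I(Y;\wt)$ goes from $0$ to $H(Y)$ as $s$ goes from $0$ to
$\infty$, because $\P\{\sign(\beta_x)\ne Y_x\}\to0$ for each $x$. It remains
to substitute $\dd s=-2\sigma^{-3}\dd\sigma$.
\end{proof}

\section{Estimation with side information}\label{sec:est}

Only the vertices with $\beta_x=O(1)$ are informative about $z$. We introduce
the scale
\begin{equation}
\sigma_t:=\sqrt{2\pi}\,t/\alpha,\qquad t>0,
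\end{equation}
at which about $tm$ of the thresholds $\beta_x$, $x\in\Cc$, fall in each unit
interval near the origin. We treat $\sigma\gg1/\alpha$ and $\sigma=\sigma_t$
separately.

\subsection{Weak side information}

In this range a linear estimator is enough.

\begin{proposition}\label{prop:weak}
For every fixed $T\ge1$,
\begin{equation}
\int_{\sigma_T}^1M(\sigma)\frac{\dd\sigma}{\sigma}
\le\frac{\ln\alpha}{m}+\frac1T+o(1).
\end{equation}
\end{proposition}
\begin{proof}
Let $e_x:=Y_x-\E[Y_x\mid\wt]$ and
\begin{equation}
X:=\frac{\sqrt{\pi/2}}{\alpha\sigma}\sum_{x\in\Cc}e_xv_x.\label{eq:X}
\end{equation}
Since $\E[e_x\xi_x]=\sigma\sqrt{2/\pi}$, we have $\E[X\cdot z]=m$. Two copies
of $w$ that are independent given $\wt$ have correlation $1-\sigma^2$, so the
arcsine law for Gaussian signs gives
\begin{equation}
\frac\pi2\,\E[e_xe_y]=\arcsin\rho_{xy}-\arcsin\bigl((1-\sigma^2)\rho_{xy}\bigr).
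\end{equation}
This is at most $2\sigma$ if $x=y$, and at most
$\sigma^2|\rho_{xy}|(1-\rho_{xy}^2)^{-1/2}$ in absolute value otherwise. With
$\sum_{x,y}\rho_{xy}^2=N^2/m$, we obtain
$\E\|X\|^2\le m(1+\theta+\frac2{\alpha\sigma})$. Hence,
\begin{equation}
M(\sigma)\le\frac1m\E\|X-z\|^2\le\theta+\frac2{\alpha\sigma}.\label{eq:lin}
\end{equation}
The last term contributes at most $2/(\alpha\sigma_T)\le1/T$ to the integral.
For $d\ge2$, Lemma~\ref{lem:cube}(ii) completes the proof. For $d=1$, the
term $\theta\ln\alpha$ need not vanish, and we refine the estimator in
Appendix~\ref{app:d1}.
\end{proof}

\subsection{Strong side information}

Fix $t>0$ and let $\sigma=\sigma_t$. Fix also $q,q'\ge0$ with $q+q'\le1$.
Independently for each element of $\Cc$, we put it in a set $\Uc$ with
probability $q$, in a set $\Vc$ with probability $q'$, and in neither
otherwise. The algorithm below uses $\wt$ and the responses on $\Uc$.

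A \emph{state} is a pair $(\mu,\nu)$. It stands for the scalar model
$h=\mu\xi+\nu G$, where $\xi$ and $G$ are independent standard Gaussian
variables. In a given state, we write
\begin{equation}
\langle F\rangle:=\int_{\mathbb R}\E F\,\dd\beta
\end{equation}
for any function $F$ of $\beta$, $\xi$, $h$ and $y=\sign(\beta+\xi)$. A
function $g(\beta,y,h)$ is \emph{admissible} if it is a polynomial in $h$
whose coefficients are bounded, measurable and compactly supported functions
of $(\beta,y)$, and if
\begin{equation}
\langle g\rangle=\langle\partial_hg\rangle=0.\label{eq:adm}
\end{equation}
We also define $D(g):=\E[g(-\xi,1,h)-g(-\xi,-1,h)]$.

Start from $\mu_0=\nu_0=0$. Choose $g_j$ admissible in the $j$th state, and
let
\begin{equation}
\mu_{j+1}:=qt\,D_j(g_j),\qquad\nu_{j+1}^2:=qt\,\langle g_j^2\rangle_j,
\label{eq:SE}
\end{equation}
where the subscript indicates the state. For a sequence $\omega$ of distinct
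vertices whose last entry is $x$, define the messages $h_0(\omega):=0$ and
\begin{equation}
h_{j+1}(\omega):=\sum_{x'\in\Uc\setminus\omega}\rho_{xx'}\,
g_j\bigl(\beta_{x'},Y_{x'},h_j(\omega,x')\bigr).\label{eq:MP}
\end{equation}
The output at $x$ is $h_j(x)$, the message of the sequence with the single
entry $x$.

\begin{proposition}[State evolution]\label{prop:SE}
Fix integers $j,l,r\ge0$ and a bounded measurable function $f(\beta,\xi)$
that vanishes for large $|\beta|$. Then, with $(\xi,h)$ in the $j$th state,
\begin{align}
\frac1N\sum_x\E\bigl[\xi_x^l\,h_j(x)^r\bigr]&\to\E[\xi^lh^r],\label{eq:SE1}\\
\frac1m\sum_{x\in\Vc}f(\beta_x,\xi_x)\,h_j(x)^r&\to q't\,\langle fh^r\rangle_j
\quad\text{in }L^2.\label{eq:SE2}
\end{align}
\end{proposition}
\begin{proof}
See Appendices~\ref{app:graph} and~\ref{app:SE}.
\end{proof}

We now optimize the functions $g_j$. In the $j$th state,
$\hat\xi:=\E[\xi\mid h]$ is a multiple of $h$, with error
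$M_j=(1+\mu_j^2/\nu_j^2)^{-1}$, where $M_0=1$. We denote by $\hat\xi_x$ the
same multiple of $h_j(x)$. For $t\ge0$, let $\Mc(t)\in(0,1]$ be the unique
solution of
\begin{equation}
1-\Mc=At\sqrt{\Mc}.\label{eq:fp}
\end{equation}

\begin{lemma}\label{lem:opt}
For every $\epsilon>0$, there are $j$ and admissible $g_0,\ldots,g_{j-1}$
such that $0<M_j\le\Mc(qt)+\epsilon$.
\end{lemma}
\begin{proof}
If $q=0$, take $j=0$. Otherwise, consider a state with error $M>0$, and let
\begin{equation}
g^*:=\frac{y\,\phi(u)}{\Phi(yu)},\qquad u:=\frac{\beta+\hat\xi}{\sqrt M}.
\end{equation}
Given $h$, the sign $y$ has probability $\Phi(yu)$, and $-\xi$ has density
$\phi(u)/\sqrt M$ at $\beta$. Therefore
$D(g)=\langle gg^*\rangle/\sqrt M$ and $\langle(g^*)^2\rangle=A\sqrt M$.

Admissible functions are dense for the norm $\langle g^2\rangle^{1/2}$.
Indeed, since $h$ is Gaussian, polynomials in $h$ with bounded and compactly
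supported coefficients are dense. One can then enforce~\eqref{eq:adm} by
subtracting
$(\langle g\rangle+\langle\partial_hg\rangle h)\ind(|\beta|\le L)/(2L)$,
whose norm vanishes as $L\to\infty$.

Taking $g_j$ close to $g^*$ in~\eqref{eq:SE} makes $1/M_{j+1}$ arbitrarily
close to $1+Aqt/\sqrt{M_j}$. The exact recursion is continuous and monotone,
and from $M_0=1$ it converges to its unique fixed point $\Mc(qt)$ in $(0,1]$.
\end{proof}

We record two integrals. With $\zeta=\sqrt{\Mc(t)}$, \eqref{eq:fp} reads
$At=1/\zeta-\zeta$. This change of variable gives
\begin{equation}
\Psi(T):=\int_0^T\frac{1-\Mc(t)}{t}\,\dd t=\int_0^TA\sqrt{\Mc(t)}\,\dd t
=\frac{1-\Mc(T)-\ln\Mc(T)}{2}.\label{eq:Psi}
\end{equation}
Since $\Mc(T)\sim(AT)^{-2}$, it follows that
\begin{equation}
\lim_{T\to\infty}\bigl(\Psi(T)-\ln(\sqrt{2\pi}\,T)\bigr)=c_\star.\label{eq:lim}
\end{equation}
Moreover, two integrations by parts show that
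\begin{equation}
\int_{\mathbb R}\hb(\Phi(u))\,\dd u
=-\int_{\mathbb R}\phi(u)^2\,\hb''(\Phi(u))\,\dd u=A.\label{eq:hb}
\end{equation}

\section{Asymptotic entropy}\label{sec:main}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $H_\star:=(m-1)\ln\alpha+c_\star m$. Under~\eqref{eq:regime},
\begin{equation}
\E\bigl|-\ln P(Y)-H_\star\bigr|=o(m).
\end{equation}
In particular, $H(Y)=H_\star+o(m)$.
\end{theorem}

The first integral in~\eqref{eq:Psi} appears in the lower bound, and the
second one in the upper bound.

\subsection{Lower bound}

Take $q=1$. From~\eqref{eq:M}, \eqref{eq:SE1} and Lemma~\ref{lem:opt}, we
have $\limsup_nM(\sigma_t)\le\Mc(t)$ for every $t>0$. Split the integral of
Lemma~\ref{lem:immse} at $\sigma_T$. Applying Fatou's lemma below $\sigma_T$
and Proposition~\ref{prop:weak} above it, we get
\begin{equation}
\frac{H(Y)}m\ge\Psi(T)+\ln\frac{\alpha}{\sqrt{2\pi}\,T}
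-\frac{\ln\alpha}m-\frac1T-o(1).
\end{equation}
Since $T$ can be arbitrarily large, \eqref{eq:lim} yields
\begin{equation}
H(Y)\ge H_\star-o(m).\label{eq:LB}
\end{equation}

\subsection{Upper bound}

Fix $T$ and $\epsilon>0$, and let $\sigma=\sigma_T$. We first describe $Y$
with the help of $\wt$, and then bound the cost of this help.

\subsubsection{Sequential prediction}
Assign the elements of $\Cc$ independently and uniformly to classes
$0,\ldots,b-1$. For class $i$, run the algorithm of Lemma~\ref{lem:opt} with
$\Vc$ equal to that class and $\Uc$ equal to the union of the earlier ones.
Its error $M^{(i)}$ exceeds $\Mc(iT/b)$ by as little as we wish. To the event
$Y_x=y$, for $x$ in class $i$, assign the probability
\begin{equation}
\Phi\Bigl(y\,(\beta_x+\hat\xi_x)/\sqrt{M^{(i)}}\Bigr)\ \text{ if }|\beta_x|\le L,
\qquad\Phi(y\beta_x)\ \text{ otherwise}.
\end{equation}
Each factor depends only on $y$, $\wt$ and the responses in earlier classes.
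Their product is thus a probability mass function $Q(\cdot\mid\wt)$.

Consider the measure that puts mass $1/m$ at $(\beta_x,Y_x,h_j(x))$ for each
$x$ in class $i$ with $|\beta_x|\le L$. By~\eqref{eq:SE2}, all its moments
converge in probability. The limit has two bounded coordinates and a Gaussian
one, so it is determined by its moments. Integrals of continuous functions of
polynomial growth therefore converge in probability as well. Hence, the
contribution of these vertices to $-\frac1m\ln Q(Y\mid\wt)$ converges in
probability to
\begin{equation}
\frac Tb\int_{-L}^L\E\,\hb\Bigl(\Phi\bigl((\beta+\hat\xi)/\sqrt{M^{(i)}}\bigr)\Bigr)\dd\beta
\le\frac Tb\,A\sqrt{M^{(i)}},
\end{equation}
where we used~\eqref{eq:hb}. For large $b$, the sum over $i$ can be made
smaller than $\Psi(T)+\epsilon/2$.

The vertices with $|\beta_x|>L$ make a nonnegative contribution whose mean is
at most $(T+o(1))\int_{|\beta|>L}\hb(\Phi(\beta))\,\dd\beta$. For large $L$,
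Markov's inequality gives
\begin{equation}
\P\bigl\{-\ln Q(Y\mid\wt)>(\Psi(T)+\epsilon)m\bigr\}\le\epsilon+o(1).\label{eq:Q}
\end{equation}

\subsubsection{Removing the side information}
The density of $(w,\wt)$ with respect to the product of its marginals is
\begin{equation}
Z:=\sigma^{-m}\exp\bigl((\|w\|^2-\|z\|^2)/2\bigr).
\end{equation}
Let $\mathcal E$ be the event that $\|w\|$ and $\|\wt\|$ differ by at most
$\sigma m$. It holds w.h.p., since $\|w-\wt\|\le\sigma(\|\wt\|+\|z\|)$.

Under the product measure, given $\Cc$ and the classes, the variables $\wt$,
$\|w\|$ and $Y$ are independent, because $Y$ depends only on $w/\|w\|$. The
density of $\|w\|$ is at most $1$. Changing measure, we obtain
\begin{equation}
\E\left[\frac{\ind(\mathcal E)}{Z}\,\frac{Q(Y\mid\wt)}{P(Y)}\right]\le2\sigma m.
\end{equation}
By Markov's inequality, and since $\|w\|^2-\|z\|^2$ has order at most
$\sqrt m$, we have w.h.p.
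\begin{equation}
-\ln P(Y)\le-\ln Q(Y\mid\wt)+(m-1)\ln\frac1{\sigma_T}+m^{2/3}.
\end{equation}
Combine this with~\eqref{eq:Q} and~\eqref{eq:lim}. As $T$ and $\epsilon$ are
arbitrary, the positive part $\Delta_+$ of
\begin{equation}
\Delta:=\bigl(-\ln P(Y)-H_\star\bigr)/m
\end{equation}
tends to $0$ in probability.

\subsubsection{End of the proof}
Let $S$ be the number of possible values of $Y$ given $\Cc$. We have
$\P\{-\ln P(Y)>\ln S+u\}\le e^{-u}$ for all $u\ge0$, and
Proposition~\ref{prop:cover} gives
\begin{equation}
\ln S\le H_\star+O(m)+m\ln\bigl(1+|\Cc|/(pN)\bigr).
\end{equation}
Thus $\Delta_+$ is bounded in $L^2$, which implies $\E\Delta_+\to0$.
By~\eqref{eq:LB}, $\E|\Delta|=2\E\Delta_+-\E\Delta\to0$. This proves
Theorem~\ref{thm:main}.\qed

\subsection{Application to physically unclonable functions}

A PUF with $n$ delay elements gives opposite responses to $x$ and $-x$, so it
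is enough to consider the challenges with $x_n=1$. This is our model with
$n-1$ variables and $d=1$, that is, with $m=n$ and $N=2^{n-1}$. Let $H_1(n)$
and $H_0(n)$ be the Shannon entropy and the max-entropy of the PUF in bits,
and let $c_2:=c_\star\log e\approx0.2487$.

\begin{corollary}\label{cor:puf}
As $n\to\infty$,
\begin{align}
H_1(n)&=n^2-n\log n-(2-c_2)n+o(n),\\
H_0(n)-H_1(n)&=(\log e-c_2)n+o(n),
\end{align}
where $\log e-c_2\approx1.194$.
\end{corollary}
\begin{proof}
The first formula is Theorem~\ref{thm:main} with $p=1$. The number of
threshold functions of $n-1$ variables is
$(2+o(1))\binom{2^{n-1}-1}{n-1}$~\cite{Irmatov20,Xie26}. Hence
$H_0(n)=n^2-n\log n-(2-\log e)n+o(n)$.
\end{proof}

This answers the first question of~\cite{SRB19}. For the second one, let
$H_1(n,K)$ be the largest entropy, in bits, of the responses to a fixed set
of at most $K$ challenges.

\begin{corollary}
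If $K/n\to\infty$ and $K\le2^{n-1}$, then
\begin{equation}
c_2n-o(n)\le H_1(n,K)-(n-1)\log\frac Kn\le n\log e+o(n).
\end{equation}
\end{corollary}
\begin{proof}
The upper bound is Proposition~\ref{prop:cover}. For the lower bound, apply
Theorem~\ref{thm:main} with $pN=K-K^{2/3}$. Then $|\Cc|\le K$ w.h.p., and the
entropy given the realized set $\Cc$ is $H_\star+o(n)$ w.h.p.
\end{proof}

Polynomially many challenges thus give only $O(n\log n)$ bits, and a
quadratic entropy needs exponentially many. In this range of $K$, random
challenges are optimal to within $1.2n$ bits.

\begin{remark}
For $n=8,9,10$, the expression $(n-1)\log(2^{n-1}/n)+c_2n$ equals $29.99$,
$40.88$ and $53.59$. The Monte Carlo estimates of $H_1(n)$ in~\cite{SRB19}
are $30.56$, $41.04$ and $53.47$. Our proof gives no error bound at these
sizes.
\end{remark}

\section{Discussions}\label{sec:disc}

We have determined the entropy of a Gaussian threshold function up to $o(1)$
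per coefficient. The responses locate the direction of $w$, which has $m-1$
degrees of freedom, at a resolution of order $1/\alpha$. The constant
$c_\star$ is the one in the large-$\alpha$ expansion of the replica formula
for independent inputs~\cite{GD89,GT90,BKMMZ19}. At this precision, the
arithmetic structure of the hypercube has no effect on the entropy.

\subsection{Entropy vs.\ counting}

For $p=1$, Proposition~\ref{prop:cover} gives~\eqref{eq:intro} as an upper
bound with $1$ in place of $c_\star$. That count is tight up to $e^{o(m)}$
for $d=1$~\cite{Irmatov20,Xie26} and for $3\le d\le10^{-4}n$~\cite{Anthony26}.
For these degrees, Theorem~\ref{thm:main} shows that almost all the
probability lies on a fraction $e^{-(1-c_\star+o(1))m}$ of the threshold
functions. A typical Gaussian threshold function is therefore atypical under
the uniform distribution.

Equipartition also matters for security. The min-entropy of a PUF is far
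below $n^2$, because a few functions are much more likely than the
others~\cite{DGV16}. Theorem~\ref{thm:main} shows that, outside a set of
devices of vanishing probability, every truth table has probability
$2^{-H_1(n)+o(n)}$.

\subsection{Open problems and extensions}

We have not quantified the $o(m)$ term, since the number of iterations and
the degrees of the functions $g_j$ are held fixed as $n$ grows. The whole
hypercube with $d=n/2+O(\sqrt n)$ is not covered either: there $\alpha$ is
bounded and $\kappa$ does not vanish.

It would also be interesting to know whether structured challenge sets can
improve on the constant $c_2$. Finally, our model has Gaussian weights and
noiseless responses. Other weight distributions and measurement noise are
natural next steps for the application to PUFs.

\appendix

\subsection{Proof of Lemma~\ref{lem:cube}}\label{app:cube}

Let $I,I_1,I_2,\ldots$ be independent and uniform in $\Bc$. Expanding $\rho$
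into monomials gives
\begin{equation}
m\,\E\rho^{s+1}=\P\{I_1\triangle\cdots\triangle I_s\in\Bc\}.\label{eq:xor}
\end{equation}
Let $\theta_4:=m\E\rho^4$. Since $m\E\rho^2=1$, we have
$\kappa\le\sqrt{\theta_4}$. If $x_i\ne y_i$, each monomial containing $i$
cancels in $\rho_{xy}$ with the one obtained by removing $i$. As
$\E|I|\ge d/2$, this gives $|\rho_{xy}|\le1-d/n$ for $x\ne y$, and hence
$\theta\le\theta_4\sqrt{n/d}$. For fixed $x$, $\rho$ is a polynomial of
degree $d$ in $y$, so the hypercontractive inequality~\cite[Ch.~9]{OD14}
gives
\begin{equation}
\E\rho^{2r}\le(2r-1)^{dr}m^{-r}.\label{eq:hyper}
\end{equation}
We also use $m\ge(n/d)^d$. We prove (i) and (ii) in three ranges.

If $d=1$, then $m|\rho|$ is distributed as the absolute value of a sum of $m$
random signs, so $\theta_4\le3/m$. From
$(1-\rho^2)^{-1/2}-1\le\rho^2/2+\rho^4(1-\rho^2)^{-1/2}$
and~\eqref{eq:hyper}, we get $\theta\le\frac3{2m}+O(m^{-3/2})$.

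If $2\le d\le n/100$, then $\theta_4\le(9d/n)^d=O(n^{-2})$, and so
$\theta\ln N=O(n^{-1/2})$.

If $d>n/100$, let $\delta:=1-2d/n<0.98$. Since $m=o(N)$, we have
$\delta^2n\to\infty$, and Stirling's formula gives $\ln(N/m)=O(\delta^2n)$.
It is thus enough to show that $\theta_4\le e^{-\Omega(\delta^2n)}$.

Let $b(I):=1-2|I|/n$, so that $\Bc$ consists of the sets with $b\ge\delta$.
For $i\le d$, we have $\binom n{i-1}\le(1-\delta)\binom ni$. Hence
$b(I_j)\le1.01\delta$ except with probability $e^{-\Omega(\delta^2n)}$. For a
fixed set $I'$ and given $|I|$, the variable $b(I\triangle I')$ is an affine
function of a hypergeometric variable, with mean $b(I)b(I')$. By Hoeffding's
inequality, it exceeds its mean by $\delta/500$ with probability
$e^{-\Omega(\delta^2n)}$. Outside these events,
\begin{equation}
b(I_1\triangle I_2\triangle I_3)\le(1.01\delta)^3+\delta/250<\delta,
\end{equation}
and~\eqref{eq:xor} gives the claim.

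We turn to (iii). If $d\le n/(10k)^2$, then $(10k)^d\le\sqrt m$.
Using~\eqref{eq:hyper} with $r=5k$, we get
$\P\{|\rho|\ge\frac1{2k}\}\le(2k)^{10k}m^{-5k/2}$, which is the second
alternative.

Otherwise, let $x_1,\ldots,x_k$ be distinct vertices. Choose a set $S$ of at
most $k$ coordinates on which their restrictions are distinct. For
$a\in\mathbb R^k$ and $I'$ disjoint from $S$, orthogonality gives
\begin{equation}
\sum_{I''\subseteq S}\Bigl(\sum_ia_i\chi_{I'\cup I''}(x_i)\Bigr)^2=2^{|S|}\|a\|^2.
\end{equation}
Summing over $|I'|\le d-|S|$ yields
$\|\sum_ia_iv_{x_i}\|^2\ge\P\{S\subseteq I\}\|a\|^2$. Since $|I|\ge d/2$ with
probability at least $1/2$, $\P\{S\subseteq I\}$ is bounded below by a
positive constant depending only on $k$.\qed

\subsection{Proof of Proposition~\ref{prop:weak} for $d=1$}\label{app:d1}

Suppose that $m^2/\alpha\le\sigma\le1/m$. By~\eqref{eq:lin}, the estimator
\eqref{eq:X} satisfies $\E\|X-z\|^2\le\frac32+o(1)$. Let
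$\eta:=\|\wt\|^2/m-1$, let $\bar\eta$ be $\eta$ clipped to
$[-m^{-1/4},m^{-1/4}]$, and let $X':=(1+\bar\eta/2)X$. Then
\begin{equation}
\|X'-z\|^2=\Bigl(1+\frac{\bar\eta}2\Bigr)^2\|X-z\|^2
+\Bigl(\bar\eta+\frac{\bar\eta^2}2\Bigr)z\cdot(X-z)+\frac{\bar\eta^2}4\|z\|^2.
\end{equation}
The first term has mean at most $\frac32+o(1)$. The last one has mean at most
$\frac12$, since $\E\eta^2=2/m$.

In the middle term, $\bar\eta+\bar\eta^2/2-\eta$ has $L^4$ norm $O(1/m)$,
while $z\cdot(X-z)$ has $L^{4/3}$ norm $O(\sqrt m)$. As $\E[\eta\|z\|^2]=0$,
the mean of this term is $\E[\eta\,z\cdot X]+o(1)$. Now, $\eta$ is the sum of
$((\wt\cdot v_x)^2-1)/m$ and a centered variable independent of
$(\beta_x,\xi_x)$. Also, $\E[e_x\xi_x\mid\wt]=2\phi(\beta_x)$, and weighting
by $\phi(\beta_x)$ turns the law of $\wt\cdot v_x$ into
$\mathcal N(0,\sigma^2)$. Therefore
\begin{equation}
\E[\eta\,e_x\xi_x]=\frac{\sigma^2-1}{m}\,\E[e_x\xi_x],\qquad
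\E[\eta\,z\cdot X]=\sigma^2-1.
\end{equation}

Adding the three terms gives $M(\sigma)\le(1+o(1))/m$, uniformly in the range
considered. Since $\ln\alpha\le m$, this range contributes at most
$(\ln\alpha)/m+o(1)$ to the integral. The rest of $[\sigma_T,1]$ has measure
at most $3\ln m$ under $\dd\sigma/\sigma$. By~\eqref{eq:lin}, it contributes
at most $1/T+o(1)$.\qed

\subsection{Averages over graphs}\label{app:graph}

Let $x_1,\ldots,x_k$ be independent uniform vertices. We write
$\rho_{ij}:=\rho_{x_ix_j}$, and identify $R:=(\rho_{ij})_{i<j}$ with the
Gram matrix.

\begin{lemma}\label{lem:graph}
Let $\Gamma$ be a fixed loopless multigraph on $[k]$ with $\gamma$ connected
components. Let $F_n$ be smooth functions on $[-1,1]^{\binom k2}$ that
converge uniformly to $F$, together with all their derivatives. Then
\begin{equation}
m^{k-\gamma}\,\E\Bigl[F_n(R)\prod_{ij\in\Gamma}\rho_{ij}\Bigr]
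\to\sum_J\partial^JF(0).\label{eq:graph}
\end{equation}
The sum is over the sets $J$ of pairs, each pair lying within a component of
$\Gamma$, such that adding them as new edges gives a cactus $\Gamma+J$. The
operator $\partial^J$ differentiates once in each variable of $J$.
\end{lemma}
\begin{proof}
First let $F_n=1$. Expand each $\rho_{ij}$ into monomials. The left-hand side
becomes $m^{k-\gamma-|E(\Gamma)|}$ times the number of labelings of the edges
by elements of $\Bc$ such that the symmetric difference at every vertex is
empty.

Fix a spanning forest. The labels of the other $|E(\Gamma)|-k+\gamma$ edges
determine those of the forest: a forest edge receives the symmetric
difference of the labels of the edges whose fundamental cycles contain it.
The left-hand side is thus the probability that all the forest labels lie in
$\Bc$ when the other labels are independent and uniform. If $\Gamma$ is a
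cactus, each forest label is empty or equal to one of the other labels, and
the probability is $1$. Otherwise, some forest edge lies on $s\ge2$
fundamental cycles, and the probability is at most $\kappa$
by~\eqref{eq:xor}.

The same computation proves~\eqref{eq:graph} for a monomial, which amounts to
adding edges to $\Gamma$. If these edges join different components, the
left-hand side is $O(1/m)$. If a pair within a component is added twice, the
result is not a cactus.

In general, apply in each variable Taylor's formula
\begin{equation}
F(\rho)=F(0)+\rho F'(0)+\frac{\rho^2}2F''(0)+\int_{-1}^1K_u(\rho)F'''(u)\,\dd u,
\end{equation}
where $|K_u(\rho)|\le1$ and $\int|K_u(\rho)|\,\dd u\le|\rho|^3$. The
polynomial terms give the stated limit. Each of the other terms is an
integral, with a bounded weight, of a monomial times
$\prod_{ij\in W}K_{u_{ij}}(\rho_{ij})$, where $W$ is a nonempty set of pairs.

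Take a spanning forest of $W$, with $l\ge1$ edges, and condition on the
coordinatewise products $x_ix_j$ along these edges. These products are
independent and uniform, and they determine all the factors
$K_{u_{ij}}(\rho_{ij})$. The conditional mean of the remaining product of
correlations is a signed count of labelings as above, for the graph in which
the forest is contracted. That graph has $k-l$ vertices and at most $\gamma$
components, so the conditional mean is at most $m^{-(k-l-\gamma)}$ in
absolute value. The whole term therefore contributes
$O\bigl(m^l(\E|\rho|^3)^l\bigr)=O(\kappa^l)$, which vanishes by
Lemma~\ref{lem:cube}(i).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:SE}}\label{app:SE}

\subsubsection{Tree expansion}
Expanding all the powers in~\eqref{eq:MP} writes $h_j(x)^r$ as a sum over
finitely many rooted ordered trees of height at most $j$, whose root has $r$
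children, and over labelings of their nodes by vertices. The root has label
$x$, the other labels lie in $\Uc$, and the labels along any path from the
root are distinct. Each edge contributes the correlation of its two labels. A
node at depth $i\ge1$ with $s$ children contributes the coefficient of $h^s$
in $g_{j-i}$, evaluated at its label.

We group the labelings according to which nodes share a label, and merge
these nodes. This produces a connected loopless multigraph $\Gamma$ with, say,
$k$ vertices. The corresponding term of the mean of~\eqref{eq:SE2} is
\begin{equation}
\frac{pq'}m(pq)^{k-1}\sum_{x_1,\ldots,x_k\text{ distinct}}
\E\Bigl[\prod_{i=1}^kf_i(\beta_{x_i},\xi_{x_i})\Bigr]\prod_{ii'\in\Gamma}\rho_{x_ix_{i'}}.
\label{eq:term}
\end{equation}
Here $f_1=f$ is the weight of the root, and every other $f_i$ is the product
of the coefficients of the nodes merged into $i$. All the weights are bounded
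and vanish for large $|\beta|$. We call such vertices \emph{localized}, and
set $\bar f_i(\xi):=\int f_i(\beta,\xi)\,\dd\beta$.

For~\eqref{eq:SE1}, the factor $pq'/m$ is replaced by $1/N$. The root is then
not localized, and we set $f_1=\bar f_1=\xi^l$.

\subsubsection{Ill-conditioned tuples}
Let $\lambda$ be as in Lemma~\ref{lem:cube}(iii). We claim that the tuples
whose Gram matrix has an eigenvalue below $\lambda$ contribute $o(1)$
to~\eqref{eq:term}. In the first alternative of the lemma there are none. In
the second one, such a tuple contains a pair with $|\rho|\ge\frac1{2k}$, by
Gershgorin's theorem.

Among the vectors of the localized vertices, choose a maximal linearly
independent family that includes the localized members of this pair. This is
possible because distinct vectors $v_x$ are not parallel. Let $s$ be the size
of the family. Its Gram determinant is a positive integer multiple of
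$m^{-s}$. Its $s$ thresholds thus fall in a given bounded set with
probability $O((\sigma\sqrt m)^s)$. Each remaining localized vertex has at
most $2^s$ possible labels, since a subspace of dimension $s$ contains at
most $2^s$ sign vectors. As $pN\sigma=O(m)$, the total contribution is
$O(m^{3k/2}m^{-2k})=o(1)$.

\subsubsection{Limit of one term}
Let $\psi(R)$ be a smooth cutoff that equals $1$ when the least eigenvalue of
$R$ is at least $\lambda$, and $0$ when it is at most $\lambda/2$. It
vanishes on tuples with repetitions. By the previous step, we may insert
$\psi$ in~\eqref{eq:term} and sum over all tuples.

Let $R_0$ be the Gram matrix of the $k_0$ localized vertices. Their
thresholds have covariance $(\sigma^{-2}-1)R_0$, and are independent of
$(\xi_{x_i})_i\sim\mathcal N(0,R)$. Writing out the Gaussian densities gives
\begin{equation}
\psi(R)\,\E\prod_if_i(\beta_{x_i},\xi_{x_i})
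=\Bigl(\frac\sigma{\sqrt{2\pi}}\Bigr)^{k_0}F_n(R).
\end{equation}
Since $\sigma\to0$, the functions $F_n$ converge uniformly, with all their
derivatives, to
\begin{equation}
F(R):=\psi(R)\,(\det R_0)^{-1/2}\,\E_{\xi\sim\mathcal N(0,R)}\prod_i\bar f_i(\xi_i).
\end{equation}
Moreover, $pN\sigma/\sqrt{2\pi}=tm$, so Lemma~\ref{lem:graph} applies.

Since $\Gamma$ is connected, in a cactus $\Gamma+J$ no bridge belongs to $J$
and each cycle has at most one edge in $J$. In particular, $J$ is a forest.
The derivative of $(\det R_0)^{-1/2}$ at the identity along a nonempty forest
is zero, as one sees by changing the sign of the row and column of a leaf.
Differentiating the Gaussian density of $\xi$ then gives
$\partial^JF(0)=\prod_i\E[\bar f_i(\xi)\He_{\deg_J(i)}(\xi)]$.

It follows that the left-hand side of~\eqref{eq:SE1} tends to
$\Lambda_j(\xi^l,r)$, and that the mean of~\eqref{eq:SE2} tends to
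$q't\Lambda_j(\bar f,r)$, where
\begin{equation}
\Lambda_j(\bar f_1,r):=\sum(qt)^{k-1}\prod_{i=1}^k
\E\bigl[\bar f_i(\xi)\He_{\deg_J(i)}(\xi)\bigr].\label{eq:Lambda}
\end{equation}
The sum is over the trees, the ways of merging their nodes, and the sets $J$
such that $\Gamma+J$ is a cactus. By Gaussian integration by parts, an edge of
$J$ acts as a derivative on the weight at each of its ends.

\subsubsection{Summing the cacti}
We prove by induction on $j$ that
\begin{equation}
\Lambda_j(\bar f,r)=\E\bigl[\bar f(\xi)(\mu_j\xi+\nu_jG)^r\bigr].\label{eq:ind}
\end{equation}
The case $j=0$ is immediate. Let $j\ge1$ and $g:=g_{j-1}$, with brackets and
$D$ taken in state $j-1$.

Call a bridge or a cycle of the cactus a \emph{block}. Distinct edges of the
tree remain distinct in $\Gamma$. Every path from the root of the tree
becomes a simple path, so it cannot return to a block that it has left. Hence,
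a cycle through the root is made of two descending paths of the tree. Either
their last nodes are merged, or their last nodes are joined by an edge of $J$.
In the latter case one of the paths may have length zero.

Delete the edges of the blocks that contain the root. The pieces that remain
attached to the other vertices of these blocks are vertex-disjoint, and can
be chosen independently of one another. At a vertex formed by children of the
root, the sum over the attached piece is of the form~\eqref{eq:Lambda} with
$j-1$ in place of $j$. The induction hypothesis evaluates it, and we obtain
the following factors.
\begin{itemize}
\item A bridge at the root gives $qt\langle g\rangle=0$.
\item Suppose that a cycle contains a descending path of length at least two.
The first node after the root on this path is not merged with any other node,
and one of its children continues along the cycle. Summing over the position
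of that child and over the attached piece gives
$qt\langle\partial_hg\rangle=0$.
\item Two children of the root merged together give
$qt\langle g^2\rangle=\nu_j^2$.
\item A child of the root whose other edge on the cycle is in $J$ gives
$qtD(g)=\mu_j$. Indeed, for each coefficient $a(\beta,y)$ of $g$,
\begin{equation}
\frac{\dd}{\dd\xi}\int a\bigl(\beta,\sign(\beta+\xi)\bigr)\,\dd\beta
=a(-\xi,1)-a(-\xi,-1).
\end{equation}
\end{itemize}

In the surviving terms, some number $s$ of the $r$ children are joined to the
root by an edge of $J$. The others are matched in pairs, and each pair is
either merged or joined by an edge of $J$. A pair thus has total weight
$\mu_j^2+\nu_j^2$, the variance of $h=\mu_j\xi+\nu_jG$. Summing over the
matchings gives
\begin{equation}
\Lambda_j(\bar f,r)=\sum_{s=0}^r\binom rs\mu_j^s\,
\E[\bar f(\xi)\He_s(\xi)]\;\E[h^{r-s}].
\end{equation}
This is~\eqref{eq:ind}, as one checks by comparing the coefficients of $u^r$
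in the identity
$\E[e^{uh}\mid\xi]=\E[e^{uh}]\sum_s(u\mu_j)^s\He_s(\xi)/s!$. We have proved
\eqref{eq:SE1} and the convergence of the mean in~\eqref{eq:SE2}.

\subsubsection{Second moment}
The square of the left-hand side of~\eqref{eq:SE2} has the same expansion,
with two trees and a prefactor $m^{-2}$, and steps 2) and 3) apply to each of
its terms. If the two trees share a label, the merged graph is connected, and
the term is $o(1)$ because of the extra factor $1/m$. Otherwise,
Lemma~\ref{lem:graph} applies with $\gamma=2$, and the limit factors over the
two components. The second moment therefore tends to the square of the
limiting mean, which proves~\eqref{eq:SE2}.\qed

\end{document}
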